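\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{re}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title[Simultaneous approximation with smooth denominators]{The optimal exponent for simultaneous approximation with smooth denominators}
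\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$ and every sufficiently small $c>0$, we determine the supremum of the exponents $\theta$ such that, for all real $\alpha_1,\dots,\alpha_d$, the inequality
\[\max_{1\leq i\leq d}\|n\alpha_i\|<n^{-\theta}\]
has infinitely many $n^c$-smooth solutions $n$. It is an explicit algebraic function of $c$, asymptotic to $c^{1-1/d}$. In particular, the theorems of Yau, Baker and Nath--Rahaman, whose exponents do not depend on $c$, have no analogue in higher dimensions. For $(\log n)^C$-smooth denominators we show that the critical rate is the iterate of the logarithm of order $1-1/d$. The proofs rest on a local--global principle for smooth numbers in Bohr sets. The exact exponent uses the recent zero-free half-plane for Dirichlet $L$-functions; its order of magnitude and the other results do not.
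\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}
For $\al=(\alpha_1,\dots,\alpha_d)\in\R^d$, let $\|\al\|$ be the distance from $\al$ to $\Z^d$ in the maximum norm. Dirichlet proved that
\[\|n\al\|<n^{-1/d}\]
for infinitely many positive integers $n$. We ask how much of this survives when $n$ is required to be \emph{$y$-smooth}, meaning that its largest prime factor $P^+(n)$ is at most $y$. For $0<c<1$, let $\Theta_d(c)$ be the supremum of those $\theta$ for which the system
\begin{equation}\label{eq:system}
\|n\al\|<n^{-\theta},\qquad P^+(n)\leq n^c
\end{equation}
has infinitely many solutions for \emph{every} $\al\in\R^d$.

Earlier work concerns $d=1$. Yau \cite{Yau} showed that $\Theta_1(c)\geq 1/3$ for all $c$. Baker \cite{Bak} obtained the exponent $1/3-2/(3C)-\varepsilon$ with $(\log n)^C$-smooth denominators. Nath and Rahaman \cite{NR} replaced $1/3$ by $6/17$ for large $C$. They expect the optimal exponent to be that of Dirichlet, up to an $\varepsilon$. This remains open.

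One might expect Dirichlet's exponent when $d\geq 2$ as well. Indeed, by Gallagher's theorem \cite{Gal}, the system \eqref{eq:system} with $\theta=1/d$ has infinitely many solutions for almost all $\al$. For arbitrary $\al$, applying Dirichlet's theorem to the vectors $2^j\al$ gives $\Theta_d(c)\geq c/d$. We know of no earlier improvement of either of the bounds
\[c/d\leq \Theta_d(c)\leq 1/d\qquad(d\geq2).\]

\subsection{Main results}
We find $\Theta_d(c)$ exactly for all $d\geq2$ and all small $c$. Let $\theta_d(c)$ be the positive solution $\theta$ of
\begin{equation}\label{eq:theta}
\theta\,(1+\lambda+\dots+\lambda^{d-1})=1,\qquad\text{where}\quad \lambda=\frac{\theta(1+\theta-c)}{c}.
\end{equation}
It is unique, since the left side increases from $0$ to $\infty$ with $\theta$. As $c\to0$ we have $\theta_d(c)\sim c^{1-1/d}$, and the corresponding value of $\lambda$ is asymptotic to $c^{-1/d}$.

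\begin{thmm}\label{thm:main}
Let $d\geq2$, and let $c>0$ be sufficiently small in terms of $d$. Then
\[\Theta_d(c)=\theta_d(c).\]
More precisely, the following statements hold.
\begin{enumerate}
\item[(a)] For every $\al\in\R^d$ and every $\theta<\theta_d(c)$, the system \eqref{eq:system} has infinitely many solutions.
\item[(b)] There is $\al\in\R^d$, with $1,\alpha_1,\dots,\alpha_d$ linearly independent over $\Q$, such that $\|n\al\|\gg n^{-\theta_d(c)}$ whenever $P^+(n)\leq n^c$.
\end{enumerate}
\end{thmm}

For two real numbers, the optimal exponent is therefore the positive root of
\[\theta^3+(1-c)\theta^2+c\theta-c=0.\]

Since $\theta_d(c)\to0$ with $c$, no positive exponent can hold for all $\al$ with $(\log n)^C$-smooth denominators. To describe the true rate, we need fractional iterates of the logarithm. Define an increasing bijection $A\colon[1,\infty)\to[0,\infty)$ by
\[A(x)=\log x\quad(1\leq x\leq e),\qquad A(e^x)=A(x)+1\quad(x\geq 1),\]
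and put $\log_s x=A^{-1}(A(x)-s)$ for large $x$. Then $\log_1=\log$ and $\log_s\circ\log_t=\log_{s+t}$.

\begin{thmm}\label{thm:polylog}
Let $d\geq2$ and $C\geq10$, and consider the system
\begin{equation}\label{eq:system2}
\|n\al\|<\frac1{\log_s n},\qquad P^+(n)\leq(\log n)^C.
\end{equation}
\begin{enumerate}
\item[(a)] If $s>1-1/d$, then \eqref{eq:system2} has infinitely many solutions for every $\al\in\R^d$.
\item[(b)] There is $\al\in\R^d$, with $1,\alpha_1,\dots,\alpha_d$ linearly independent over $\Q$, such that \eqref{eq:system2} has only finitely many solutions for each $s<1-1/d$.
\end{enumerate}
\end{thmm}

Thus the critical rate for pairs of real numbers is a functional square root of the logarithm.

\begin{re}\label{re:input}
Theorem \ref{thm:main} uses the result of the recent preprint \cite{QRH} that Dirichlet $L$-functions have no zeros with real part greater than $7/8$. Any constant smaller than $1$ would serve. Theorem \ref{thm:polylog} is independent of that result, and so is the estimate $\Theta_d(c)\asymp_d c^{1-1/d}$ as $c\to0$, for which we give a separate proof in Section \ref{sec:order}.
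\end{re}

\begin{re}
For $d=1$, equation \eqref{eq:theta} gives the conjectured value $\theta=1$. Our method needs $\theta$ to be small, and it does not improve the one-dimensional exponent of \cite{NR}. We also make no claim about $\Theta_d(c)$ for larger $c$.
\end{re}

The obstruction behind these results is simple. If some $\bh\cdot\al$, with $\bh\in\Z^d$ small, is very close to a fraction with a large prime denominator $p$, then all good denominators in a long range are multiples of $p$. In one dimension, two such ranges are always separated by a gap. In two or more dimensions, different vectors $\bh$ can take turns, and the ranges can cover every scale. We prove that divisibility is the only obstruction, and we find the most efficient way of maintaining it at all scales.

The closest precedent we know for the first step is the theorem of Babai and \v Stefankovi\v c \cite{BS}, who used lattice duality to describe when a simultaneous approximation can avoid a given prime. Related conditions occur for prime denominators in \cite{BF,Har}. The second step draws on Jarn\'ik's determinant arguments \cite{Jar} and on the inequality of Marnat and Moshchevitin \cite{MM}. Our extremal vectors are singular in the sense of Khintchine \cite{Khi}. They are arithmetic versions of the regular systems of Schmidt and Summerer, which are the extremal cases in \cite{MM}.

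\subsection{Notation}
\begin{itemize}
\item We write $|\bx|$ for the maximum norm, $\tau$ for the divisor function and $\varphi$ for Euler's function. Also $e(x)=e^{2\pi ix}$ and $P^+(1)=1$.
\item Implied constants may depend on $d$ and on fixed parameters such as $c$, $\theta$ and $\varepsilon$.
\item Random variables are written in sans-serif type, and $\Pp$ and $\E$ denote probability and expectation.
\item A real number $\beta$ is \emph{$(T,X)$-major} if $\|q\beta\|\leq T/X$ for some integer $1\leq q\leq T$. Otherwise it is \emph{$(T,X)$-minor}.
\item We put $\kappa(x)=\max(0,1-|x|)$. Its Fourier transform $\widehat\kappa(\xi)=(\sin\pi\xi)^2/(\pi\xi)^2$ is a probability density.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:setup} states the local--global principle, Theorem \ref{thm:lg}, and deduces Theorem \ref{thm:main}(a) from it and from Proposition \ref{prop:chain}. Section \ref{sec:prelim} contains auxiliary lemmas, and Section \ref{sec:products} treats products of small primes. We prove Theorem \ref{thm:lg} in Section \ref{sec:lg} and Proposition \ref{prop:chain} in Section \ref{sec:chain}. The vector in Theorem \ref{thm:main}(b) is constructed in Section \ref{sec:extremal}, and Theorem \ref{thm:polylog} is proved in Section \ref{sec:polylog}.

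\section{Set-up and proof of Theorem \ref{thm:main}(a)}\label{sec:setup}

Given $\al\in\R^d$ and $v=(a,\bh)\in\R\times\R^d$, write $L(v)=a+\bh\cdot\al$, and call $|\bh|$ the \emph{height} of $v$. For $H\geq1$ and $X>1$, put
\[\cB(H,X)=\{v=(a,\bh)\in\Z^{d+1}\colon |\bh|\leq H,\ |L(v)|\leq 1/X\},\]
and let $W(H,X)$ be the real span of this set.

\begin{definition}
Let $W\subseteq\R^{d+1}$ be a subspace spanned by integer vectors. We call $W$ \emph{consistent} if the affine space
\[\cL(W)=\{\bx\in\R^d\colon a+\bh\cdot\bx=0\text{ for all }(a,\bh)\in W\}\]
is non-empty. In that case, let $\Delta(W)$ be the distance from $\al$ to $\cL(W)$. Let $g(W)$ be the positive generator of the group formed by the first coordinates $n$ of the points $(n,\bl)\in W^\perp\cap\Z^{d+1}$.
\end{definition}

Thus $g(W)$ is the least denominator of a rational point of $\cL(W)$, and $g(\{0\})=1$. The space $W$ is consistent exactly when $(a,\bh)\mapsto\bh$ is injective on it, and then $\dim W\leq d$. If $U$ is consistent, then
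\begin{equation}\label{eq:divides}
W\subseteq U\quad\Longrightarrow\quad g(W)\mid g(U).
\end{equation}

We fix the constants
\begin{equation}\label{eq:constants}
B=160(d+1)+1,\qquad D=(d+2)B^{d+1},\qquad \eta=\frac1{2(d+1)D}.
\end{equation}
The next theorem says that a good denominator can be made as smooth as we like, apart from the factor $g(W)$.

\begin{thmm}\label{thm:lg}
Fix $0<\theta\leq\eta/2$ and $0<\varepsilon<1$, and let $X$ be sufficiently large. Let $\al\in\R^d$ and $W=W(X^\theta,X)$. Then $W$ is consistent, and
\[N:=\min\big(X,\ \Delta(W)^{-1/(1+\theta)}\big)\geq X^{3/4},\]
where $N=X$ if $\Delta(W)=0$. Moreover, there is a positive integer $m$ such that $n=g(W)m$ satisfies
\[P^+(m)\leq X^\varepsilon,\qquad N\leq n\leq 3NX^\varepsilon,\qquad \|n\al\|\ll X^\varepsilon N^{-\theta}.\]
\end{thmm}

The second ingredient shows that $g(W)$ cannot have a large prime factor at every scale.

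\begin{prop}\label{prop:chain}
Let $d\geq2$, $\theta>0$ and $\lambda\geq 3^d$ satisfy
\begin{equation}\label{eq:subcritical}
\theta\,(1+\lambda+\dots+\lambda^{d-1})<1.
\end{equation}
Put $\gamma=\theta/\lambda$ and $W_t=W(e^{\theta t},e^t)$. Then there is no $\al\in\R^d$ for which both of the following hold for all large $t$:
\begin{enumerate}
\item[(H1)] $\log P^+(g(W_t))\geq\gamma t/2$;
\item[(H2)] if $\dim W_t=1$, then $\log P^+(g(W_t))>\gamma t$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) assuming Theorem \ref{thm:lg} and Proposition \ref{prop:chain}]
Suppose that \eqref{eq:system} has only finitely many solutions for some $\al$ and some exponent $\theta'<\theta_d(c)$. Choose $\theta\in(\theta',\theta_d(c))$ close to $\theta_d(c)$, and put
\[\gamma=\frac{c}{1+\theta-c},\qquad\lambda=\frac\theta\gamma.\]
Then \eqref{eq:subcritical} holds. As $c$ is small, we also have $c\leq\theta\leq\eta/2$ and $\lambda\geq3^d$. In particular $\gamma\leq c$.

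Let $X=e^t$ be large, and apply Theorem \ref{thm:lg} with a small fixed $\varepsilon\leq c/2$. The resulting integer $n$ is at least $X^{3/4}$ and satisfies $\|n\al\|<n^{-\theta'}$. It is therefore not $n^c$-smooth, although $m$ is. Hence
\[p:=P^+(g(W_t))>N^c.\]
Since $N\geq X^{3/4}$, this gives (H1).

Now suppose that $W_t$ is spanned by one non-zero vector $v=(a,\bh)\in\cB(X^\theta,X)$. Then $p\leq g(W_t)\leq|\bh|$, so
\[\Delta(W_t)\leq \frac{|L(v)|}{|\bh|}\leq\frac1{Xp}.\]
It follows that $p>X^c$ or $p^{1+\theta}>(Xp)^c$. In both cases $p>X^\gamma$, which is (H2). This contradicts Proposition \ref{prop:chain}.
\end{proof}

\subsection{Proof sketch of Theorem \ref{thm:lg} and Proposition \ref{prop:chain}}
A direct Fourier argument would lose a constant factor in $\theta$, so we prove Theorem \ref{thm:lg} in two stages. First, the geometry of numbers gives a good denominator $g(W)m_0$, with $m_0$ coprime to a prescribed modulus $Q$. This costs only $X^\varepsilon$. Second, for a suitable $Q$, every such $m_0$ can be replaced by a smooth number $m$ while moving $g(W)m_0\al$ by at most $X^{-\eta/2}$ modulo $\Z^d$. The losses of the Fourier argument affect $\eta$, and hence the range of $c$, but not the exponent.

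For Proposition \ref{prop:chain}, consider the simplest situation, in which one relation at a time supplies the large prime. A relation that appears at time $t$ has height at most $e^{\theta t}$, so its prime is too small after time $\lambda t$. New relations must therefore appear by the times $t,\lambda t,\dots,\lambda^{d-1}t$. Together with the relation already present at time $t$, they form a non-zero integer determinant of size
\[\ll\exp\big(-t+\theta t(1+\lambda+\dots+\lambda^{d-1})\big),\]
contrary to \eqref{eq:subcritical}. The full proof must also allow several relations to produce a large prime jointly.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational subspaces}

\begin{lem}\label{lem:det}
Let $v_1,\dots,v_k$ be linearly independent vectors with $v_i\in\cB(H_i,X)$. Let $U$ be their span, and put $\Pi=H_1\cdots H_k/\min_iH_i$.
\begin{enumerate}
\item[(i)] If $U$ is consistent, then $g(U)\leq k!\,H_1\cdots H_k$ and $\Delta(U)\leq k!\,\Pi/X$.
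\item[(ii)] If $U$ is not consistent, then $X\leq k!\,\Pi$.
\end{enumerate}
In particular, $W(H,X)$ is consistent when $X>(d+1)!\,H^d$.
\end{lem}

\begin{proof}
Write $v_i=(a_i,\bh_i)$. In case (i), the matrix with rows $\bh_i$ has a non-zero $k\times k$ minor. Cramer's rule gives a point of $\cL(U)$ whose denominator divides this minor, which bounds $g(U)$. It also gives a solution of the system $\bh_i\cdot\mathbf z=L(v_i)$ with $|\mathbf z|\leq k!\,\Pi/X$, and then $\al-\mathbf z\in\cL(U)$.

In case (ii), the $\bh_i$ are linearly dependent. Take a non-zero $k\times k$ minor of the matrix with rows $v_i$. It involves the column $(a_i)$. Replacing that column by $(L(v_i))$ does not change it, because every $k\times k$ minor of $(\bh_i)$ vanishes. Thus $1\leq k!\,\Pi/X$.
\end{proof}

\begin{lem}\label{lem:basis}
If $W=W(H,X)$ is consistent, then the lattice $W^\perp\cap\Z^{d+1}$ has a basis of vectors $(n_i,\bl_i)$ with
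\[|n_i|\ll X,\qquad |n_i\al-\bl_i|\ll 1/H.\]
\end{lem}

\begin{proof}
Give $\R^{d+1}$ the norm $\rho(v)=\max(|\bh|/H,\,X|L(v)|)$. Since
\[na+\bl\cdot\bh=nL(v)-\bh\cdot(n\al-\bl),\]
the dual norm of $(n,\bl)$ is comparable to $|n|/X+H|n\al-\bl|$. Our lattice is dual to the image of $\Z^{d+1}$ in $\R^{d+1}/W$. By Mahler's theorems on dual lattices and on bases \cite[Chapters V and VIII]{Cas}, it is enough to show that every non-zero point of this image has quotient norm $\gg1$.

Let $v_1,\dots,v_k\in\cB(H,X)$ be a basis of $W$, so that $k\leq d$. Suppose that an integer vector $v\notin W$ satisfies $\rho(v-\sum c_iv_i)\leq\frac12(2d)^{-d}$ for some real $c_i$. By Dirichlet's theorem there are integers $1\leq j\leq(2d)^d$ and $b_i$ with $|jc_i-b_i|\leq1/(2d)$. Then $jv-\sum b_iv_i$ belongs to $\cB(H,X)$ but not to $W$, which is absurd.
\end{proof}

Let $\omega(\al)$ be the supremum of those $w$ for which $\cB(H,H^w)\neq\{0\}$ for arbitrarily large $H$. Let $\widehat\omega(\al)$ be the supremum of those for which this holds for all large $H$. The following is the linear-form case of \cite[Theorem 1]{MM}. For $d=2$ it is due to Jarn\'ik.

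\begin{lem}\label{lem:MM}
Let $d\geq2$. Suppose that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$ and that $\widehat\omega(\al)<\infty$. Then $\omega(\al)\geq G\,\widehat\omega(\al)$, where $G>0$ is defined by
\[1+G+\dots+G^{d-1}=\widehat\omega(\al).\]
\end{lem}

In the cases excluded by the lemma, we have $\omega(\al)=\infty$.

\subsection{Detecting small fractional parts}

\begin{lem}\label{lem:detect}
Let $H$ be large in terms of $d$. Suppose that a random integer $\rv n$ satisfies
\[\operatorname{Re}\E\, e(\rv n\,\bh\cdot\al)\geq-H^{-d-1}\qquad(\bh\in\Z^d,\ |\bh|\leq H^{d+2}).\]
Then $\|\rv n\al\|<1/H$ with positive probability.
\end{lem}

\begin{proof}
The function $\Phi(\bx)=\prod_i\kappa(H\|x_i\|)$ has Fourier coefficients $H^{-d}\prod_i\widehat\kappa(h_i/H)$. They are non-negative and have sum $1$, and those with $|\bh|>H^{d+2}$ have sum $O(H^{-d-1})$. Hence $\E\,\Phi(\rv n\al)\geq H^{-d}-O(H^{-d-1})>0$.
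\end{proof}

\subsection{The zero-free half-plane}
We quote the following result from \cite{QRH}.

\begin{lem}\label{lem:QRH}
No Dirichlet $L$-function, including the Riemann zeta function, has a zero with real part greater than $7/8$.
\end{lem}

By the explicit formula, it follows that $\psi(x;q,a)=x/\varphi(q)+O(x^{7/8}\log^2x)$ for $q\leq x$ and $(a,q)=1$. In particular, for large $x$,
\begin{equation}\label{eq:linnik}
\text{every reduced class modulo $q\leq x^{1/9}$ contains a prime in $[x,2x]$.}
\end{equation}
We use Lemma \ref{lem:QRH} only through \eqref{eq:linnik} and Lemma \ref{lem:major}.

\section{Estimates for products of small primes}\label{sec:products}

We work with products of independent random primes. The first estimate is a crude form of Harper's minor arc bound for smooth numbers \cite{Harp}. Independence allows a short proof.

\begin{lem}\label{lem:minor}
Let $k\geq2$ be even, $P\geq4$ and $X=P^k$. Let $\rv m$ be the product of $k$ independent, identically distributed random primes in $[P,e^{1/k}P]$, each taking any given value with probability at most $P^{-3/4}/k$. If $T\geq1$ and $\beta$ is $(T,X)$-minor, then
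\[\E\,e(\rv m\beta)\ll P^{1/2}T^{-1/5},\]
with an absolute implied constant.
\end{lem}

\begin{proof}
By Dirichlet's theorem, $\beta=a/q+\xi$ with $(a,q)=1$ and
\[R:=\max(q,\,qX|\xi|)\leq X^{1/2}.\]
By hypothesis $R>T$. Put $r=\lceil\log R/\log P\rceil\leq k/2$ and $M=P^r$, so that $R\leq M<PR$. Write $\rv m=\rv u\rv v\rv w$, where $\rv u$ and $\rv v$ each consist of $r$ of the primes. Then $\rv u,\rv v\leq3M$ and $X/M^2\leq\rv w\leq3X/M^2$.

A given product of $j$ primes from $[P,e^{1/k}P]$ divides $\rv m$ with probability at most $k^j(P^{-3/4}/k)^j=P^{-3j/4}$. Consequently, for all positive integers $u$ and $f$,
\begin{equation}\label{eq:atoms}
\Pp(\rv u=u)\leq M^{-3/4},\qquad \Pp(f\mid\rv w)\leq f^{-1/2}.
\end{equation}
Fix a value $w$ of $\rv w$, and put $f=(w,q)$. By the Cauchy--Schwarz inequality and \eqref{eq:atoms},
\begin{equation}\label{eq:CS}
|\E\,e(\rv u\rv vw\beta)|^2\leq M^{-3/4}\sum_{u\leq3M}|\E\,e(u\rv vw\beta)|^2\ll M^{-3/2}\sum_{|h|\leq3M}\min\Big(M,\frac1{\|hw\beta\|}\Big).
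\end{equation}

We count the integers $|h|\leq3M$ for which $hw\beta$ lies in a given arc of $\R/\Z$ of length $1/M$. Since $|hw\xi|\leq9/q$ and $1/M\leq1/q$, they lie in $O(1)$ classes modulo $q/f$. Each class contains $O(fM/q)$ of them. Within a class, $hw\beta$ advances in steps of $qw\xi/f$ through an interval of bounded length, so for $\xi\neq0$ the count is also $O(1+fM/(qX|\xi|))$. Hence every such arc receives $O(fM/R)$ values of $h$.

The last sum in \eqref{eq:CS} is therefore $O(fM^2R^{-1}\log M)$, and
\[\E\,e(\rv u\rv vw\beta)\ll P^{1/4}R^{-1/4}(f\log M)^{1/2}.\]
Finally, \eqref{eq:atoms} gives $\E\,(\rv w,q)^{1/2}\leq\tau(q)$. The lemma follows from the divisor bound.
\end{proof}

Now fix an even integer $k\geq2$ and a smooth function $\phi\geq0$ of integral $1$ which is positive exactly on $(0,1/k)$. For large $X$, put $P=X^{1/k}$. Let $\rv m_X$ be the product of $k$ independent random primes, each equal to $p$ with probability proportional to
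\[\frac{\log p}{p}\,\phi\Big(\log\frac pP\Big).\]
These weights have sum $1+o(1)$ by the prime number theorem, so Lemma \ref{lem:minor} applies to $\rv m_X$. Note that $X\leq\rv m_X\leq eX$.

\begin{lem}\label{lem:major}
Let $X$ be large. Let $Q\geq1$ be an integer and $Z\geq1$, with $QZ\leq X^{1/10}$. If $m_0\in[3X/2,5X/2]$ is an integer coprime to $Q$, then
\[\Pp\big(\rv m_X\equiv m_0\ (\mathrm{mod}\ Q),\ |\log(\rv m_X/m_0)|\leq1/Z\big)\gg_{k,\phi}\frac1{QZ}.\]
\end{lem}

It is important that the range of $QZ$ does not depend on $k$.

\begin{proof}
For a character $\chi$ modulo $Q$ and real $t$, put
\[F(\chi,t)=\sum_p\frac{\log p}p\,\phi\Big(\log\frac pP\Big)\chi(p)\Big(\frac pP\Big)^{it},\qquad\widetilde\phi(t)=\int\phi(u)e^{itu}\,du.\]
In the explicit formula, a non-trivial zero $\varrho$ contributes $O(P^{-1/8}(1+|t+\operatorname{Im}\varrho|)^{-2})$, by Lemma \ref{lem:QRH}. Trivial zeros, prime powers and primes dividing $Q$ contribute $O(P^{-1/2}\log^2 X)$. Thus, for $|t|\leq X$,
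\[F(\chi,t)=1_{\chi=\chi_0}\widetilde\phi(t)+O(P^{-1/9}).\]
Taking $k$-th powers, we obtain
\begin{equation}\label{eq:power}
F(\chi,t)^k=1_{\chi=\chi_0}\big(\widetilde\phi(t)^k+O(P^{-1/9}|\widetilde\phi(t)|)\big)+O(X^{-1/9}).
\end{equation}

Fix a smooth function $0\leq K\leq1$ supported in $[-1,1]$ with $K(0)=1$, and write $K(u)=\int K^*(t)e^{itu}\,dt$. Put $u_0=\log(m_0/X)$. Up to a factor $1+o(1)$, the probability in the lemma is at least
\[\frac1{\varphi(Q)}\sum_{\chi}\overline\chi(m_0)\,\frac1Z\int K^*\Big(\frac tZ\Big)e^{-itu_0}F(\chi,t)^k\,dt.\]
The range $|t|>X$ is negligible because $K^*$ decays rapidly. By \eqref{eq:power}, the expression equals
\[\frac1{\varphi(Q)}\int K\big(Z(u-u_0)\big)\phi^{*k}(u)\,du+O\Big(\frac{P^{-1/9}}{\varphi(Q)Z}+X^{-1/9}\Big).\]
The convolution power $\phi^{*k}$ is continuous and positive on $(0,1)$, and $u_0$ lies in a fixed compact subset of that interval. Hence the main term is $\gg1/(\varphi(Q)Z)$, which dominates the error.
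\end{proof}

\section{Proof of Theorem \ref{thm:lg}}\label{sec:lg}

\subsection{Separating the frequencies}
We first create a wide gap between the major and the minor frequencies. The pigeonhole argument is of the kind used in the factorisation theorem of Green and Tao \cite{GT}.

\begin{lem}\label{lem:gap}
Let $H$ be large in terms of $d$, with $H\leq X^\eta$, and let $\al\in\R^d$. Then $W(H^D,X^{1/2})$ is consistent. There are a number $T$ with $H^{d+2}\leq T\leq X^{1/80}$ and a divisor $Q\leq T$ of $g(W(H^D,X^{1/2}))$ such that every $\bh\in\Z^d$ with $|\bh|\leq H^{d+2}$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\|Q\,\bh\cdot\al\|\leq T/X$;
\item[(ii)] $\bh\cdot\al$ is $(T^{80},X)$-minor.
\end{enumerate}
\end{lem}

\begin{proof}
Consistency follows from Lemma \ref{lem:det} and \eqref{eq:constants}. For $0\leq i\leq d+1$, put $T_i=H^{(d+2)B^i}$ and $V_i=W(T_i,X/T_i)$. These spaces increase with $i$ and lie in $W(H^D,X^{1/2})$, which has dimension at most $d$. Hence $V_i=V_{i+1}$ for some $i\leq d$. Take
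\[Q=g(V_i),\qquad T=T_i^{2d+2}.\]
Then $T^{80}T_i=T_{i+1}\leq X$. Lemma \ref{lem:det} gives $Q\leq d!\,T_i^d$ and $\Delta(V_i)\leq d!\,T_i^d/X$, and \eqref{eq:divides} gives the stated divisibility.

Suppose that (ii) fails. Then $(a,q\bh)\in V_{i+1}=V_i$ for some integers $a$ and $q\geq1$. Since $V_i^\perp$ contains an integer point $(Q,\bl)$, the number $Qa/q=-\bl\cdot\bh$ is an integer. Also $\bh\cdot\bx=-a/q$ for every $\bx\in\cL(V_i)$. Therefore
\[\|Q\,\bh\cdot\al\|\leq Qd\,|\bh|\,\Delta(V_i)\leq T/X.\qedhere\]
\end{proof}

\subsection{Replacing an integer by a smooth one}

\begin{prop}\label{prop:transfer}
Fix $\varepsilon>0$, let $X$ be large, and let $\al\in\R^d$. There is a positive integer $Q\leq X$ with the following property. For every integer $m_0\in[3X/2,5X/2]$ coprime to $Q$, there is an integer $m\in[X,3X]$ with
\[P^+(m)\leq X^\varepsilon,\qquad\|(m-m_0)\al\|<X^{-\eta}.\]
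\end{prop}

\begin{proof}
Take $T$ and $Q$ from Lemma \ref{lem:gap} with $H=X^\eta$. Let $\rv m=\rv m_X$, with an even $k\geq\max(2/\varepsilon,1/\eta)$. Then $\rv m$ is $X^\varepsilon$-smooth, and $P\leq T$. Define
\[w(m)=1_{Q\mid m-m_0}\ \kappa\Big(\frac{(m-m_0)T^2}{X}\Big).\]
Lemma \ref{lem:major} with $Z=10T^2$ gives $\E\,w(\rv m)\gg T^{-3}$. We reweight the distribution of $\rv m$ by $w$ and apply Lemma \ref{lem:detect} to $\rv m-m_0$. Since $T\geq H^{d+2}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\operatorname{Re}\E\,w(\rv m)\,e\big((\rv m-m_0)\beta\big)\geq-O(T^{-10})
\end{equation}
whenever $\beta=\bh\cdot\al$ with $|\bh|\leq H^{d+2}$.

In case (i) of Lemma \ref{lem:gap}, we have $\|(m-m_0)\beta\|\leq1/T\leq1/4$ on the support of $w$. The left side of \eqref{eq:goal} is then non-negative.

In case (ii), Fourier inversion bounds its absolute value by
\[\frac1Q\sum_{j\bmod Q}\int\widehat\kappa(\xi)\,\big|\E\,e(\rv m\beta_{j,\xi})\big|\,d\xi,\qquad\beta_{j,\xi}=\beta+\frac jQ+\frac{\xi T^2}X.\]
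The range $|\xi|>T^{10}$ contributes $O(T^{-10})$. For $|\xi|\leq T^{10}$, the number $\beta_{j,\xi}$ is $(T^{60},X)$-minor. Otherwise some $q\leq T^{60}$ would satisfy $\|qQ\beta\|\leq2T^{73}/X$, contrary to (ii). By Lemma \ref{lem:minor}, this range contributes $O(T^{-11})$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Completion of the proof}
Write $g=g(W)$ and $\Delta=\Delta(W)$. By Lemma \ref{lem:det}, the space $W$ is consistent, $g\ll X^{d\theta}$ and $\Delta\ll X^{(d-1)\theta-1}$. Since $d\theta\leq1/20$, we have $g\leq X^{1/4}$ and $N\geq X^{3/4}$. Put
\[Y=NX^\varepsilon/g\in[X^{1/2},X^2].\]
Let $Q\leq X^2$ be given by Proposition \ref{prop:transfer}, applied with $g\al$, $Y$, $\varepsilon/2$ in place of $\al$, $X$, $\varepsilon$.

Let $(n_i,\bl_i)$, $1\leq i\leq r$, be the basis from Lemma \ref{lem:basis}. If $n_i\neq0$, then $\bl_i/n_i\in\cL(W)$, so $|n_i|\Delta\ll X^{-\theta}$. When $N<X$ we have $\Delta=N^{-1-\theta}$, and this gives $|n_i|\ll N$. Hence in all cases
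\begin{equation}\label{eq:short}
|n_i|\ll N,\qquad|n_i\al-\bl_i|\ll X^{-\theta}.
\end{equation}
Write $n_i=gm_i$, so that $\gcd(m_1,\dots,m_r)=1$.

Choose $\bx\in\cL(W)$ with $|\al-\bx|=\Delta$. The vector $2NX^\varepsilon(1,\bx)$ lies in $W^\perp$. Round its coordinates with respect to our basis to integers. By \eqref{eq:short} and the inequality $N\Delta\leq N^{-\theta}$, we obtain an integer $b$ with
\[gb=2NX^\varepsilon+O(N),\qquad\|gb\al\|\ll X^\varepsilon N^{-\theta}.\]

We next make this integer coprime to $Q$. For a prime $p\mid Q$, let $i(p)$ be the largest $i$ with $p\nmid m_i$. Choose integers $u_1,\dots,u_r\in[1,X^{\varepsilon/2}]$ in turn, so that $b+u_1m_1+\dots+u_im_i$ is divisible by no $p$ with $i(p)=i$. Each such prime excludes one residue class for $u_i$. By inclusion and exclusion, the number of permitted values is at least $X^{\varepsilon/2}\varphi(Q)/Q-\tau(Q)>0$. The later terms are multiples of $p$, so
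\[m_0=b+u_1m_1+\dots+u_rm_r\]
is coprime to $Q$. By \eqref{eq:short},
\[m_0=2Y\big(1+O(X^{-\varepsilon/2})\big),\qquad\|gm_0\al\|\ll X^\varepsilon N^{-\theta}.\]

Proposition \ref{prop:transfer} now gives an $X^\varepsilon$-smooth integer $m\in[Y,3Y]$ with
\[\|(m-m_0)g\al\|<Y^{-\eta}\leq X^{-\theta}\leq N^{-\theta}.\]
The integer $n=gm$ has all the required properties.\qed

\section{Proof of Proposition \ref{prop:chain}}\label{sec:chain}

Suppose that (H1) and (H2) hold for all large $t$, and write $\cB_t=\cB(e^{\theta t},e^t)$. By \eqref{eq:subcritical} we have $d\theta<1$, so $W_t$ is consistent for large $t$. By (H1) it is non-zero. We also record that
\begin{equation}\label{eq:room}
\theta(3\lambda)^{d-2}<3^{d-2}/\lambda\leq1/9.
\end{equation}

Each integer vector belongs to $\cB_t$ for a closed interval of times, and only finitely many vectors occur in a bounded range of times. Hence all the first times defined below are attained, and
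\begin{equation}\label{eq:semi}
W_t\subseteq W_s\quad\text{for all $t$ sufficiently close to $s$.}
\end{equation}

\subsection{At most two relations at a time}

\begin{lem}\label{lem:rank2}
For large $t_0$, the sets $\cB_t$ with $t_0/2\leq t\leq t_0$ together span a space of dimension at most $2$.
\end{lem}

\begin{proof}
Suppose that they contain independent vectors $v_1,v_2,v_3$. We extend this sequence, keeping an upper bound $x_k$ for the sum of the logarithms of the heights of $v_1,\dots,v_k$. We start with $x_3=3\theta t_0$.

If the span $U_k$ of $v_1,\dots,v_k$ is consistent, then $\log g(U_k)\leq x_k+\log d!$ by Lemma \ref{lem:det}(i). Take $t=2(x_k+\log d!)/\gamma+1\geq t_0$. By (H1) and \eqref{eq:divides}, there is $v_{k+1}\in\cB_t\setminus U_k$. We may set
\[x_{k+1}=x_k+\theta t\leq3\lambda x_k+O(1).\]

For some $k\leq d+1$ the space $U_k$ is inconsistent. All our vectors satisfy $|L(v_i)|\leq e^{-t_0/2}$. By Lemma \ref{lem:det}(ii) and \eqref{eq:room},
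\[t_0/2\leq x_k+O(1)\leq3\theta(3\lambda)^{d-2}t_0+O(1)\leq t_0/3+O(1).\]
This is false for large $t_0$.
\end{proof}

\subsection{Choice of a starting time}
Since $W_t\neq\{0\}$ for large $t$, we have $\widehat\omega(\al)\geq1/\theta$. Lemma \ref{lem:MM} and \eqref{eq:subcritical} then give $\omega(\al)>\lambda/\theta=1/\gamma$. Hence there are integer vectors $v_1=(a,\bh)$ of arbitrarily large height with $|L(v_1)|\leq|\bh|^{-1/\gamma}$. If $L$ vanishes at a non-zero integer vector, we simply take multiples of that vector.

Fix such a $v_1$, and define $s_1$ by $|\bh|=e^{\gamma s_1}$. Then $v_1\in\cB_t$ for $s_1/2\leq t\leq s_1$. Put $p_1=P^+(g(\R v_1))$, so that
\begin{equation}\label{eq:p1}
\log p_1\leq\gamma s_1.
\end{equation}
By (H2), the space $U_2:=W_{s_1}$ is not $\R v_1$. By Lemma \ref{lem:rank2}, it has dimension $2$ and contains $W_t$ for $s_1/2\leq t\leq s_1$. Choose $v_2\in\cB_{s_1}$ independent of $v_1$.

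To bound denominators, we use a second basis of $U_2$. Let $s^*$ be the first time in $[s_1/2,s_1]$ at which $W_t=U_2$, and choose $v^*\in\cB_{s^*}$ independent of $v_1$. We claim that
\begin{equation}\label{eq:start}
\gamma s_1+\theta s^*\leq\log p_1+\theta s_1.
\end{equation}
If $s^*=s_1/2$, this follows from $\gamma\leq\theta/2$. Otherwise $W_t=\R v_1$ just before $s^*$, so (H2) gives $\log p_1\geq\gamma s^*$. The claim then follows from $(\theta-\gamma)(s_1-s^*)\geq0$.

\subsection{The chain of subspaces}
Suppose that $k\geq2$ and that $U_k$ has been defined and is consistent. Let $s_k$ be the first time $t\geq s_1$ at which $W_t\not\subseteq U_k$. It exists by (H1), and $s_k>s_1$. Choose $v_{k+1}\in\cB_{s_k}\setminus U_k$, and put
\[U_{k+1}=U_k+\R v_{k+1},\qquad p_k=P^+(g(U_k)).\]
Let $m$ be the last index for which $U_m$ is consistent, so that $2\leq m\leq d$. Write $S_k=s_1+\dots+s_k$.

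The vectors $v_1,\dots,v_{m+1}$ all satisfy $|L(v_i)|\leq e^{-s_1}$. Their heights are at most $e^{\theta s_1},e^{\theta s_1},e^{\theta s_2},\dots,e^{\theta s_m}$, respectively. Lemma \ref{lem:det}(ii) therefore gives
\begin{equation}\label{eq:lower}
s_1\leq\theta S_m+O(1).
\end{equation}
We shall contradict this by bounding $S_m$ from above.

Let $2\leq k\leq m$. For $t$ just below $s_k$, relation \eqref{eq:semi} shows that $W_t$ is a non-zero proper subspace of $W_{s_k}$. By Lemma \ref{lem:rank2} it has dimension $1$. It lies in $U_k$, so (H2) and \eqref{eq:divides} give
\begin{equation}\label{eq:pk}
\log p_k\geq\gamma s_k.
\end{equation}
With \eqref{eq:p1} and \eqref{eq:divides}, this shows that $p_1<p_2\leq\dots\leq p_m$. Moreover, each of $p_1,\dots,p_k$ divides $g(U_k)$. Applying Lemma \ref{lem:det}(i) to the basis $v_1,v^*,v_3,\dots,v_k$ of $U_k$ and using \eqref{eq:start}, we get
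\begin{equation}\label{eq:budget}
\log\frac{g(U_k)}{p_1}\leq\theta S_{k-1}+O(1).
\end{equation}

\emph{Case 1: the primes $p_2,\dots,p_m$ are distinct.} Then $p_2\cdots p_k$ divides $g(U_k)/p_1$. By \eqref{eq:pk} and \eqref{eq:budget},
\[S_k\leq s_1+\lambda S_{k-1}+O(1)\qquad(2\leq k\leq m).\]
Hence $S_m\leq(1+\lambda+\dots+\lambda^{d-1})s_1+O(1)$. For large $s_1$, this contradicts \eqref{eq:subcritical} and \eqref{eq:lower}.

\emph{Case 2: $p_j=p_{j-1}$ for some $3\leq j\leq m$.} For every $2\leq k\leq m$, the bounds \eqref{eq:pk} and \eqref{eq:budget} give $s_k\leq\lambda S_{k-1}+O(1)$, and so $S_k\leq3\lambda S_{k-1}+O(1)$. At the repetition we also have
\[\gamma s_j\leq\log p_{j-1}\leq\theta S_{j-2}+O(1).\]
Thus $S_j\leq(1+2\lambda)S_{j-2}+O(1)$, so these two steps together cost only one factor $3\lambda$. It follows that $S_m\leq(3\lambda)^{d-2}s_1+O(1)$. For large $s_1$, this contradicts \eqref{eq:room} and \eqref{eq:lower}.\qed

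\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:extremal}

Let $\theta=\theta_d(c)$, and let $\lambda$ be as in \eqref{eq:theta}. Since $c$ is small, $\lambda\geq9d$. We construct primes $p_j$ and integers $a_j$ such that, for all $j\geq1$,
\begin{equation}\label{eq:construct}
p_j\nmid a_j,\qquad p_j^\lambda\leq p_{j+1}\leq2p_j^\lambda,\qquad\sum_{i=j}^{j+d}\frac{a_i}{p_i}=\sigma_j:=\frac1{p_j\cdots p_{j+d}}.
\end{equation}
Take $p_1$ large, choose $p_2,\dots,p_d$ in the stated ranges, and put $a_1=\dots=a_d=1$. Given the terms up to index $j+d-1$, write
\[\sum_{i=j}^{j+d-1}\frac{a_i}{p_i}=\frac bq,\qquad q=p_j\cdots p_{j+d-1}\leq p_{j+d-1}^{\,d}.\]
Then $(b,q)=1$. By \eqref{eq:linnik}, there is a prime $p_{j+d}$ in the required range with $bp_{j+d}\equiv1\pmod q$. The integer $a_{j+d}=(1-bp_{j+d})/q$ completes the step.

Subtracting consecutive identities in \eqref{eq:construct} gives
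\[\frac{a_{j+d+1}}{p_{j+d+1}}-\frac{a_j}{p_j}=\sigma_{j+1}-\sigma_j.\]
So the fractions $a_i/p_i$ with $i\equiv j\pmod{d+1}$ converge to a limit $\beta_j$. The difference $\beta_j-a_j/p_j$ is an alternating series with decreasing terms, whence
\begin{equation}\label{eq:twosided}
\frac{\sigma_j}2\leq\Big|\beta_j-\frac{a_j}{p_j}\Big|\leq\sigma_j.
\end{equation}
Also $\beta_1+\dots+\beta_{d+1}=0$. We take $\al=(\beta_1,\dots,\beta_d)$, so that $\|n\beta_j\|\leq d\|n\al\|$ for all $j$ and $n$.

Suppose that $a+\bh\cdot\al=0$ for an integer vector $(a,\bh)$. For large $j\equiv0\pmod{d+1}$, the number $a+\sum_{i=1}^dh_ia_{j+i}/p_{j+i}$ is an integer multiple of $1/(p_{j+1}\cdots p_{j+d})$ and is $O(|\bh|\sigma_{j+1})$. It must vanish, which forces $p_{j+i}\mid h_i$ for every $i$. Hence $\bh=\mathbf 0$ and $a=0$. This proves the linear independence.

Put $E_j=p_{j+1}\cdots p_{j+d}$. By \eqref{eq:construct} and \eqref{eq:theta},
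\begin{equation}\label{eq:sizes}
E_{j-1}\asymp p_j^{1/\theta},\qquad\sigma_j^{-1}=p_jE_j\asymp p_j^{1+\lambda/\theta}=p_j^{(1+\theta)/c}.
\end{equation}
Let $n$ be large with $P^+(n)\leq n^c$, and choose $j$ with $E_{j-1}/2<n\leq E_j/2$. By \eqref{eq:twosided}, we have $n|\beta_j-a_j/p_j|\leq1/(2p_j)$. If $p_j\nmid n$, then \eqref{eq:sizes} gives
\[\|n\beta_j\|\geq\frac1{2p_j}\gg n^{-\theta}.\]
If $p_j\mid n$, then $p_j\leq n^c$, and \eqref{eq:twosided} and \eqref{eq:sizes} give
\[\|n\beta_j\|\geq\frac{n\sigma_j}2\gg n\,p_j^{-(1+\theta)/c}\geq n^{-\theta}.\]
In both cases $\|n\al\|\gg n^{-\theta}$. The finitely many remaining $n$ are absorbed into the constant, since $\alpha_1$ is irrational.\qed

\section{Proof of Theorem \ref{thm:polylog}}\label{sec:polylog}

Nothing in this section depends on Lemma \ref{lem:QRH}.

\subsection{Three coarser lemmas}
We may now lose fixed powers of the height. This allows simpler versions of the arguments in Sections \ref{sec:lg}, \ref{sec:chain} and \ref{sec:extremal}.

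\begin{lem}\label{lem:coarse}
Let $X$ be large and $(\log X)^9\leq y\leq H\leq X^\eta$. If $g(W(H^D,X^{1/2}))$ is $y$-smooth, then some $y$-smooth $n\in[X^{1/2},X]$ satisfies $\|n\al\|<1/H$.
\end{lem}

\begin{proof}
Take $T$ and $Q$ from Lemma \ref{lem:gap}. Then $Q$ is $y$-smooth. By the prime number theorem and the pigeonhole principle, there is $P\in[y/2,y]$ such that $[P,e^{1/\log X}P]$ contains $\gg y/(\log X\log y)$ primes not exceeding $y$. This number is larger than $P^{3/4}\log X$.

Let $k$ be the largest even integer with $P^k\leq X/T^3$. Then $k\leq\log X$ and $P^k\geq X/T^5$. Let $\rv m$ be the product of $k$ of these primes, chosen uniformly and independently. The integer $\rv n=Q\rv m$ is $y$-smooth and lies in $[X^{1/2},X]$.

In case (i) of Lemma \ref{lem:gap}, we always have $\|\rv n\,\bh\cdot\al\|\leq1/4$. In case (ii), the number $Q\,\bh\cdot\al$ is $(T^{60},P^k)$-minor, so Lemma \ref{lem:minor} gives $\E\,e(\rv n\,\bh\cdot\al)\ll T^{-11}$. The result follows from Lemma \ref{lem:detect}.
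\end{proof}

\begin{lem}\label{lem:iterate}
Let $y(X)$ and $H(X)$ be continuous functions, strictly increasing to infinity. Suppose that, for all large $X$, we have $y(X)\leq H(X)\leq X^{1/(d+1)}$ and
\[P^+\big(g(W(H(X),X))\big)>y(X).\]
Put $F(X)=y^{-1}(d!\,H(X)^d)$, and let $F^k$ be its $k$-th iterate. Then there are arbitrarily large $X$ with
\[X\leq(d+1)!\,H\big(F^{d-1}(X)\big)^d.\]
\end{lem}

\begin{proof}
For large $X$, the space $W(H(X),X)$ is consistent and non-zero. If it had dimension $1$ for all large $X$, then by the reasoning behind \eqref{eq:semi} it would be locally constant, and hence constant. This is impossible because $y(X)\to\infty$. So there are arbitrarily large $X$ for which $\cB(H(X),X)$ contains independent vectors $v_1,v_2$.

Suppose that $v_1,\dots,v_k$ are independent, have heights at most $H(F^{k-2}(X))$, and span a consistent space $U_k$. Put $X'=F^{k-1}(X)\geq X$. By Lemma \ref{lem:det}(i) we have $g(U_k)\leq y(X')$, so $\cB(H(X'),X')$ contains a vector $v_{k+1}\notin U_k$. We reach an inconsistent space with at most $d+1$ vectors, and Lemma \ref{lem:det}(ii) gives the result.
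\end{proof}

\begin{lem}\label{lem:simple}
Let $p_1,p_2,\dots$ be primes with $p_{j+1}\geq p_j^{d+1}$. There is $\al\in\R^d$, with $1,\alpha_1,\dots,\alpha_d$ linearly independent over $\Q$, such that
\[\|n\al\|\geq\frac1{2p_j}\qquad\text{whenever}\quad p_j\nmid n\quad\text{and}\quad 1\leq n\leq\frac{p_{j+d}}{4p_j}.\]
\end{lem}

\begin{proof}
Put $a_1=\dots=a_d=1$. Choose $a_{j+d}$ not divisible by $p_{j+d}$ and within distance $1$ of $a_jp_{j+d}/p_j$. Let $\alpha_i$ be the limit of $a_j/p_j$ along $j\equiv i\pmod d$. For such $j$ we have $|\alpha_i-a_j/p_j|\leq2/p_{j+d}$, which gives the stated inequality. Linear independence follows as in Section \ref{sec:extremal}, because $p_{j+1}\cdots p_{j+d}=o(p_{j+d+1})$.
\end{proof}

\subsection{Completion of the proof}
The function $A$ is $1$-Lipschitz, and $A(x)=A(\log\log\log x)+3$ for large $x$. Hence, for fixed $K,K'>0$,
\begin{equation}\label{eq:abel}
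A(K'x^K)=A(x)+o(1)\qquad(x\to\infty).
\end{equation}
In particular, if $0\leq s'<s$, then $\log_{s'}x$ eventually exceeds every fixed power of $\log_sx$.

For part (a), we may assume that $s<1$. Choose $s'\in(1-1/d,s)$, and suppose that \eqref{eq:system2} has only finitely many solutions. Apply Lemma \ref{lem:coarse} with $X^2$ in place of $X$, with $y=(2\log X)^9$ and $H=\log_s(X^2)$. Its conclusion would produce a solution $n\geq X$, so its smoothness hypothesis fails for large $X$. By \eqref{eq:divides} and \eqref{eq:abel},
\[P^+\big(g(W(\log_{s'}X,X))\big)>\log X\]
for all large $X$. Now apply Lemma \ref{lem:iterate} with $y=\log$ and $H=\log_{s'}$. Here $A(F(X))=A(X)+1-s'+o(1)$. Applying $A$ to the conclusion of that lemma gives
\[0\leq(d-1)(1-s')-s'.\]
This contradicts $s'>1-1/d$.

For part (b), let $J$ be large and put $x_j=A^{-1}(J+j/d)$, so that $x_{j+d}=e^{x_j}$. Choose primes $p_j\in[x_j,2x_j]$, and take $\al$ from Lemma \ref{lem:simple}. Let $n$ be large and $(\log n)^C$-smooth, and let $j$ be least with $p_j>(\log n)^C$. Then $p_j\nmid n$ and
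\[n<\exp\big(p_j^{1/C}\big)\leq\frac{p_{j+d}}{4p_j}.\]
Thus $\|n\al\|\geq1/(2p_j)$. Since $p_{j-1}\leq(\log n)^C$, relation \eqref{eq:abel} gives
\[A(2p_j)=A(p_{j-1})+\frac1d+o(1)\leq A(n)-1+\frac1d+o(1).\]
For $s<1-1/d$ and large $n$, it follows that $2p_j\leq\log_sn$. So $n$ is not a solution of \eqref{eq:system2}.\qed

\subsection{The order of magnitude of $\Theta_d(c)$}\label{sec:order}
It remains to justify the last claim of Remark \ref{re:input}. Let $c$ be small.

Suppose that $c\leq\theta\leq\eta$ and that \eqref{eq:system} has only finitely many solutions. Apply Lemma \ref{lem:coarse} with $X^2$ in place of $X$, with $y=X^c$ and $H=X^{2\theta}$. It shows that the hypotheses of Lemma \ref{lem:iterate} hold for $y(X)=X^c$ and $H(X)=X^{2D\theta}$. Hence
\[1\leq2dD\theta\Big(\frac{2dD\theta}c\Big)^{d-1},\]
and therefore $\Theta_d(c)\geq c^{1-1/d}/(2dD)$.

For the upper bound, put $\mu=(2+1/c)^{1/d}$, and apply Lemma \ref{lem:simple} to primes with $p_1\geq5$ and $p_j^\mu\leq p_{j+1}\leq2p_j^\mu$. Let $n$ be large and $n^c$-smooth, and let $j$ be least with $p_j>n^c$. Then $p_j\nmid n$ and $n<p_j^{1/c}\leq p_{j+d}/(4p_j)$. Hence
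\[\|n\al\|\geq\frac1{2p_j}\geq\frac14\,n^{-c\mu},\]
and $\Theta_d(c)\leq c\mu\leq2c^{1-1/d}$.

\end{document}
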